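\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\inv}{^{-1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Wiener's lemma without geometry]{Wiener's Lemma without Geometry:\\
Condition Numbers and Off-Diagonal Decay of Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

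\begin{abstract}
We prove versions of Wiener's lemma for matrices that need no weight and
no assumption on the growth of the index set. The only hypothesis is a
bound on the condition number. If a convolution-dominated matrix over
an arbitrary group has condition number less than $2$, then its inverse
has summable rows and columns, with an optimal norm estimate. This leads
to a dichotomy: on every discrete group, Wiener's lemma either holds
without restriction or starts to fail exactly at condition number $2$.

For the unweighted Schur algebra over an arbitrary set, which is not
inverse-closed, we prove the corresponding result for condition numbers
less than $1.92$. It fails at $2$. We also show that $2$ is the
threshold for norm-controlled inversion in the
Baskakov--Gohberg--Sj\"ostrand algebra.
\end{abstract}
\maketitle

\section{Introduction}

Wiener's lemma has a classical counterpart for infinite
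matrices~\cite{Bas90}: if a matrix $A$ over $\bbZ^d$ is invertible on
$\ell^2(\bbZ^d)$ and
\[
  \sum_{j\in\bbZ^d}\ \sup_{l\in\bbZ^d}\abs{A(l+j,l)}<\infty ,
\]
then $A\inv$ satisfies the same condition. Gr\"ochenig and
Klotz~\cite{GK10} made theorems of this kind the base of a general
construction. Starting from one inverse-closed matrix algebra, they use
derivations and approximation spaces to produce many finer decay
conditions that pass to the inverse.

The construction does not supply its own base, and the base can be
missing for three reasons.
(a) The index set may be too large. Omland~\cite{Oml26} has shown that
Wiener's lemma fails on every group with a nontrivial ICC quotient, and
thus on every finitely generated group that is not virtually nilpotent.
(b) The decay may be too weak. By a theorem of Tessera~\cite{Tes11},
summability of the rows and columns does not pass to the inverse. The
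positive results for Schur-type algebras assume a weight and restrict
the growth of the index set~\cite{FSS19,GL06,Sun07}.
(c) Even on $\bbZ$, the norm of the inverse cannot be estimated by the
norm of the matrix and its smallest singular value~\cite{Nik99}.

How well conditioned must a matrix be to escape these three
obstructions? We will see that the answer depends very little on the
setting. For a matrix over a set $X$, and for a matrix over a group
$G$, put
\begin{align*}
 \norm{A}_\mS&=\max\Big\{\sup_{k}\sum_{l}\abs{A(k,l)},\
                          \sup_{l}\sum_{k}\abs{A(k,l)}\Big\},\\
 \norm{A}_\mC&=\sum_{j\in G}\ \sup_{l\in G}\abs{A(jl,l)} .
\end{align*}
If $A$ is invertible on $\ell^2$, let
$\delta(A)=\norm{A\inv}_{\ell^2\to\ell^2}\inv$. The condition numbers
in question are $\norm A_\mC/\delta(A)$ and $\norm A_\mS/\delta(A)$.

\begin{thm}\label{thm:group}
Let $A$ be a matrix over an arbitrary group $G$. If $A$ is invertible on
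$\ell^2(G)$ and $\norm A_\mC<2\delta(A)$, then $A$ is invertible on
$\ell^p(G)$ for $1\le p\le\infty$, and
\begin{equation}\label{eq:main}
  \norm{A\inv}_\mS\le\frac1{2\delta(A)-\norm A_\mC}\, .
\end{equation}
The estimate is best possible.
\end{thm}

Inequality~\eqref{eq:main} is what the Neumann series would give if $A$
had a side diagonal with all entries of modulus at least $\delta(A)$.
In general there is no such diagonal, and no diagonal need dominate the
others.

For convolution operators $\lambda(f)u=f*u$ we can say precisely what
happens beyond this range.

\begin{thm}\label{thm:dichotomy}
Let $G$ be a discrete group. Let $\kappa(G)$ be the infimum of
$\norm f_1/\delta(\lambda(f))$ over all $f\in\ell^1(G)$ such that
$\lambda(f)$ is invertible on $\ell^2(G)$, but $f$ is not invertible in
$\ell^1(G)$. Then $\kappa(G)=2$ if $G$ has a nontrivial ICC quotient,
and $\kappa(G)=\infty$ otherwise.
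\end{thm}

That $\kappa(G)$ is finite exactly in the first case is Omland's
theorem. The new information is that the value does not depend on the
group. It is the same for free groups, for the lamplighter group, and
for groups of intermediate growth.

The next theorem needs no structure at all.

\begin{thm}\label{thm:schur}
Let $A$ be a matrix over an arbitrary set $X$. If $A$ is invertible on
$\ell^2(X)$ and $\norm A_\mS<\frac{48}{25}\delta(A)$, then
\[
  \norm{A\inv}_\mS\le\frac1{\frac{48}{25}\,\delta(A)-\norm A_\mS}\, .
\]
There is a matrix with $\norm A_\mS\le2\delta(A)$ and
$\norm{A\inv}_\mS=\infty$.
\end{thm}

For finite matrices this is an estimate of the inverse on $\ell^1$ and
$\ell^\infty$ that is independent of the dimension. Combined with the
quotient rule of~\cite{GK10}, it shows that decay with respect to
\emph{any} metric on $X$ passes to the inverse, however slow the decay
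and however fast the growth of $X$ (Corollary~\ref{cor:decay}).

Over $\bbZ^d$ we can also control the stronger norm of the inverse.

\begin{thm}\label{thm:control}
For every $\delta>1/2$ there is a constant $C(\delta)$, independent of
$d$, such that $\norm{A\inv}_\mC\le C(\delta)$ for all matrices $A$
over $\bbZ^d$ with $\norm A_\mC\le1$ and $\delta(A)\ge\delta$. No such
constant exists for $\delta\le1/2$.
\end{thm}

The closest earlier work concerns commutative algebras.
Nikolski~\cite{Nik99} studied measures of norm at most one on an
abelian group whose Fourier transform has modulus at least $\delta$. He
proved a bound for the inverse if $\delta>1/\sqrt2$, and showed that
there is none for $\delta\le1/2$. After progress by Ohrysko and
Wasilewski~\cite{OW20}, the gap was closed by Ohrysko~\cite{Ohr26}, who
obtained a bound for every $\delta>1/2$. Our subject is the
noncommutative problem, where there is no Fourier transform and where,
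by (a) and (b), even the invertibility on $\ell^1$ is in doubt. The
only general result that we know in this setting is Nikolski's
argument, which carries over to matrices: $A^*A$ is diagonally dominant
when the condition number is less than $\sqrt2$. For norm control in
the presence of weights see~\cite{FSS19,GK14,SS18}.

Our method is to test the lower bound on $\ell^2$ on the level sets of
the solution $g$ of $Ag=h$, as in the proof of Cheeger's inequality.
This reduces the problem to an inequality for a single row of $A$. A
row determines a closed polygon in the complex plane, and the
inequality is proved by cutting this polygon at half its length. The
length of this polygon also appears in Schinzel's determinant
inequality~\cite{Sch78} and in Dobrowolski's work on Mahler's
measure~\cite{Dob12}; we do not use these results.

\emph{Outlook.} Two points remain open. We expect that $48/25$ can be
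replaced by $2$ in Theorem~\ref{thm:schur}, but we have not been able
to prove this. We also do not know whether \eqref{eq:main} holds with
$\norm{A\inv}_\mC$ on the left-hand side. The constant in
Theorem~\ref{thm:control} is far larger.

Section~\ref{sec:res} fixes the notation. In Section~\ref{sec:row} we
prove the inequality for a single row. It is applied to the Schur
algebra in Section~\ref{sec:schur} and to convolution-dominated
matrices in Section~\ref{sec:cd}. Section~\ref{sec:sharp} contains the
examples and the proof of the dichotomy.

\section{Resources}\label{sec:res}

\subsection{Notation}
For a summable family $(a_j)$ and a set of indices $J$ we write
$a(J)=\sum_{j\in J}a_j$. We set $\sgn\zeta=\zeta/\abs\zeta$ and
$\sgn0=1$. The operator norm on $\ell^2$ is $\norm{\cdot}_\op$. An
infimum over the empty set is $\infty$.

\subsection{Matrix Algebras}
The norms $\norm\cdot_\mS$ and $\norm\cdot_\mC$ define the \emph{Schur
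algebra} $\mS$ and the algebra $\mC$ of \emph{convolution-dominated
matrices}, denoted by $\mS_0$ and $\mC_0$ in~\cite{GK10}. Both are
Banach $*$-algebras with isometric involution, and
\[
 \norm A_{\ell^p\to\ell^p}\le\norm A_\mS\le\norm A_\mC,
 \qquad 1\le p\le\infty .
\]
For $f\in\ell^1(G)$ we have
$\norm{\lambda(f)}_\mS=\norm{\lambda(f)}_\mC=\norm f_1$.

If $\delta(A)=1$, then $A$ and $A^*$ do not decrease $\ell^2$-norms. In
particular, every row of $A$ has $\ell^2$-norm at least one.

\subsection{Concepts from the Theory of Groups}
A group is \emph{ICC} if every element other than the identity has
infinitely many conjugates. We use two results from~\cite{Oml26}, and
only in Section~\ref{sec:icc}. The first is a form of the switching
elements of~\cite{FHTV}.

\begin{prop}[{\cite[Lemma 2.3, Corollary 5.2]{Oml26}}]\label{prop:omland}
\hspace{1cm}
\begin{enumerate}
\item[(i)] Let $K$ be a finite symmetric subset of a nontrivial ICC
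group with $e\in K$. Then there is an element $z$ such that the
products $uzv$, $(u,v)\in K\times K$, are pairwise different and lie
outside $K$.
\item[(ii)] If $G$ has no nontrivial ICC quotient, then $\ell^1(G)$ is
symmetric.
\end{enumerate}
\end{prop}

The groups in (ii) are FC-hypercentral and hence amenable. By
Hulanicki's lemma~\cite{Hul72}, $\ell^1(G)$ is then inverse-closed in
$\mathcal B(\ell^2(G))$.

\section{An Inequality for a Single Row}\label{sec:row}

\subsection{Admissible Weights}
Fix $\rho>0$, a countable set $I$, and summable families $a_j>0$ and
$\theta_j\ge0$, $j\in I$. One should think of $a$ as a majorant for a
row $z$ of a matrix, and of the family $w$ below as the modulus of the
vector to which the matrix is applied. For $\abs{z_j}\le a_j$ and
bounded $w_j\ge0$ put $J_t=\{j:w_j>t\}$ and
\[
 E_\tau(z,w)=\int_\tau^\infty
   \Big(\rho\abs{z(J_t)}^2+\theta(J_t)-\tfrac12a(J_t)\Big)\,dt .
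\]

\begin{defn}
(i) A family $z$ with $\abs{z_j}\le a_j$ is \emph{controlled} by
$(a,\theta)$, if
\begin{equation}\label{eq:row}
  E_0(z,w)\le\tfrac12\Big|\sum_jz_jw_j\Big|
  \qquad\text{for all bounded } w\ge0 .
\end{equation}
(ii) Set $\chi_j=\theta_j/a_j-\rho a_j$, and $\chi_0=0$ for an
additional index $0\notin I$. The pair $(a,\theta)$ is
\emph{admissible}, if
\begin{equation}\label{eq:adm}
  \rho\,a(J)^2+\theta(J)\le(1-\chi_i)\,a(J)
\end{equation}
for all $i\in I\cup\{0\}$ and all finite $J\subseteq I\setminus\{i\}$.
\end{defn}

Condition \eqref{eq:adm} involves neither phases nor the family $w$.
Nevertheless it implies \eqref{eq:row}.

\begin{prop}\label{prop:row}
If $(a,\theta)$ is admissible, then every $z$ with $\abs{z_j}=a_j$ for
all $j$ is controlled by $(a,\theta)$.
\end{prop}

\begin{proof}
Admissibility passes to subsets of $I$. By dominated convergence we may
therefore assume that $I=\{1,\dots,n\}$ and $w_1\ge\dots\ge w_n>0$. Put
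$v_j=1/w_j$ and $\zeta_j=z_jw_j$ for $j\ge1$, and
\[
  v_0=0,\qquad \zeta_0=-\sum_{j\ge1}\zeta_j,\qquad m_j=\abs{\zeta_j}
  \quad(0\le j\le n).
\]
After rescaling $w$ we have $\sum_{j\ge0}m_j=2$. Since
$\sum_{j\ge0}\zeta_j=0$, every $m_j$ is at most $1$. For $j\ge1$ we
have $a_j=m_jv_j$ and $\theta_jw_j=m_j\chi_j+\rho m_j^2v_j$. With this
normalization \eqref{eq:row} states that
\[
  T:=\rho\,\Phi+\sum_{j\ge1}\theta_jw_j\le1,
  \qquad\text{where }\ \Phi=\int_0^\infty\abs{z(J_t)}^2dt .
\]
Because $v_iv_j\min(w_i,w_j)=\min(v_i,v_j)$, we may write
\begin{equation}\label{eq:Phi}
 \Phi=\sum_{i,j\ge1}\zeta_i\overline{\zeta_j}\min(v_i,v_j)
     =\int_0^\infty\Big|\sum_{v_j>r}\zeta_j\Big|^2dr .
\end{equation}
For $F\subseteq I$ let
\[
 \Lambda(F)=\rho\sum_{i,j\in F}m_im_j\min(v_i,v_j)
            +\sum_{j\in F}\theta_jw_j .
\]
This is the integral of $\rho\,a(F\cap J_t)^2+\theta(F\cap J_t)$ over
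$t>0$. Hence \eqref{eq:adm} gives
\begin{equation}\label{eq:Lambda}
 \Lambda(F)\le(1-\chi_i)\,m(F)\qquad(0\le i\le n,\ i\notin F).
\end{equation}

We now cut the polygon with sides $\zeta_0,\dots,\zeta_n$ at half its
length. Let $k\in\{1,\dots,n\}$ be the largest index with
$\sum_{j<k}m_j\le1$. Put $L=\{k+1,\dots,n\}$ and
\[
 \alpha=\sum_{j<k}m_j,\qquad m=m_k,\qquad \beta=m(L),\qquad v=v_k,\qquad
 \chi=\max_{0\le j<k}\chi_j .
\]
Then $\alpha,m,\beta\le1$ and $\alpha+m+\beta=2$. For $r<v$ the modulus
of the sum in \eqref{eq:Phi} is at most $\sum_{j<k,\,v_j\le r}m_j$,
because the $\zeta_j$ add up to zero. For $r\ge v$ it is at most
$\sum_{j\in L,\,v_j>r}m_j$. Consequently
\begin{align*}
 \Phi&\le\sum_{i,j<k}m_im_j\big(v-\max(v_i,v_j)\big)
        +\sum_{i,j\in L}m_im_j\big(\min(v_i,v_j)-v\big)\\
     &\le(\alpha^2-\beta^2)v-\sum_{j<k}m_j^2v_j
        +\sum_{i,j\in L}m_im_j\min(v_i,v_j),
\end{align*}
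and therefore
\begin{equation}\label{eq:T}
 T\le\alpha\chi+m\chi_k+\rho v\,(m^2+\alpha^2-\beta^2)+\Lambda(L).
\end{equation}

\emph{Case 1: $2\chi+4\rho v\ge1$.} We have
$\Lambda(L\cup\{k\})=\Lambda(L)+m\chi_k+2\rho v(m^2+m\beta)$. Insert
this into \eqref{eq:T} and apply \eqref{eq:Lambda} to $L\cup\{k\}$.
Since $m+\beta=2-\alpha$, we obtain
\begin{align*}
 T&\le\alpha\chi+(1-\chi)(2-\alpha)+\rho v\big(\alpha^2-(2-\alpha)^2\big)\\
  &=1+(1-\alpha)(1-2\chi-4\rho v)\le1 .
\end{align*}

\emph{Case 2: $2\chi+4\rho v<1$.} Let $\chi'=\max(\chi,\chi_k)$. By
\eqref{eq:T} and \eqref{eq:Lambda},
\begin{equation}\label{eq:T2}
 T\le\beta+\alpha\chi+(m-\beta)\chi'+\rho v\,(m^2+\alpha^2-\beta^2).
\end{equation}
If $m\le\beta$, we use $\chi'\ge\chi$ and
$m^2+\alpha^2\le1+(1-\beta)^2$. This gives
\[
  T\le\beta+(1-\beta)(2\chi+2\rho v)\le1 .
\]
If $m>\beta$, we use $\chi'\le1-\chi-2\rho mv$. For $\chi'=\chi$ this
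follows from the assumption of Case~2, and for $\chi'=\chi_k$ it is
\eqref{eq:adm} with $J=\{k\}$. Then \eqref{eq:T2} becomes
\begin{align*}
 T&\le m+2(1-m)\chi+\rho v\big(\alpha^2-(m-\beta)^2\big)\\
  &=m+(1-m)\big(2\chi+4\rho v(1-\beta)\big)\le1 .\qedhere
\end{align*}
\end{proof}

\subsection{Truncation}
Inequality \eqref{eq:row} is suited to vectors that are already known
to be summable. The columns of $A\inv$ are a priori only in $\ell^2$,
so we need a version that is quadratic in the small values of $w$.

\begin{prop}\label{prop:trunc}
Assume that $S=a(I)\ge1$ and $\rho+\theta(I)\ge S/2$. Assume also that
$z$ is controlled by $(a,\theta)$, and remains so when any of its
entries $z_j$ are replaced by numbers of modulus $a_j$. Let $w\ge0$ be
bounded, $\epsilon>0$, and $r_j=\min(w_j,\epsilon)$. Then
\begin{equation}\label{eq:trunc}
 E_\epsilon(z,w)+\frac\rho\epsilon\Big|\sum_jz_jr_j\Big|^2
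 \le\frac12\Big|\sum_jz_jw_j\Big|+\frac\rho{S\epsilon}\sum_ja_jr_j^2 .
\end{equation}
\end{prop}

\begin{proof}
By homogeneity we may take $\epsilon=1$. Put $P=\sum z_jr_j$ and
$y=\abs P$. If $y=0$, apply \eqref{eq:row} to $\max(w_j-1,0)$.

Let $y>0$. Put $H=\{j:w_j>1\}$, $L=I\setminus H$, and
$d=\sum a_j(1-r_j)$. Then $\abs{P-z(H)}\le a(L)-d$. So the ray from $0$
through $P$ leaves the closed disk with center $z(H)$ and radius $a(L)$
at a point
\[
  z(H)+\omega\,a(L)=\sigma P/y,\qquad \abs\omega=1,\qquad
  y+d\le\sigma\le S .
\]
Let $\ell=y/\sigma\in(0,1]$, and define
\[
 (z_j',w_j')=(z_j,\,w_j-1+\ell)\ \text{ for } j\in H,\qquad
 (z_j',w_j')=(\omega a_j,\,\ell)\ \text{ for } j\in L .
\]
Then $\sum z_j'w_j'=\sum_Hz_j(w_j-1)+P=\sum z_jw_j$, and
\[
 E_0(z',w')=E_1(z,w)+\ell\big(\rho\sigma^2+\theta(I)-S/2\big)
 \ge E_1(z,w)+\rho\,\ell(\sigma^2-1).
\]
Since $z'$ is controlled, it remains to show that
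\[
  y^2-\ell(\sigma^2-1)\le S\inv\sum a_jr_j^2 .
\]
Write $b=1-\ell$ and $u=\sigma/S$, so that $u\le\min(1,\sigma)$. The
left-hand side equals $1-b-\ell b\sigma^2$. By the Cauchy--Schwarz
inequality and $d\le\sigma b$, the right-hand side is at least
$(1-d/S)^2\ge(1-ub)^2$. The difference of these two expressions is
\[
  b\,(1-2u+bu^2+\ell\sigma^2)\ge b\,(1-u)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Summation over the Rows}
Let $A\in\mS$ with $\delta(A)=1$, and let $g\in\ell^2(X)$. Put
\[
  F_t=\{l:\abs{g(l)}>t\},\qquad n(t)=\#F_t,\qquad
  z^k_l=A(k,l)\sgn g(l),\qquad w_l=\abs{g(l)} .
\]
For each row $k$ we will choose weights $(a^k,\theta^k)$ on a countable
subset of $X\cup\{*\}$ that contains the support of the row. If the
auxiliary index $*$ is used, we set $z^k_*=a^k_*$ and $w_*=0$.

\begin{lem}\label{lem:sum}
Let $\epsilon>0$. Assume that every $z^k$ and $(a^k,\theta^k)$ satisfy
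the hypotheses of Proposition~\ref{prop:trunc}, with $\rho$ and $S$
independent of $k$. Assume further that, for some $s\le S$ and
$\vartheta\ge0$,
\[
  \sum_ka^k_l\le s\quad(l\in X),\qquad
  \sum_k\theta^k(F_t)\ge\vartheta\,n(t)\quad(t\ge\epsilon).
\]
Then
\[
  (2\rho+2\vartheta-s)\int_\epsilon^\infty n(t)\,dt\le\norm{Ag}_1 .
\]
\end{lem}

\begin{proof}
The integral is finite, because $g\in\ell^2$. Let
$u_t=1_{F_t}\sgn g$ and $u=\min(\abs g,\epsilon)\sgn g$. Then
\begin{gather*}
 \sum_k\abs{z^k(F_t)}^2=\norm{Au_t}_2^2\ge n(t),\qquad
 \sum_ka^k(F_t)\le s\,n(t),\\
 \sum_k\Big|\sum_lz^k_lr_l\Big|^2=\norm{Au}_2^2\ge\norm u_2^2
   \ge\frac1S\sum_k\sum_la^k_lr_l^2 .
\end{gather*}
Now add the inequalities \eqref{eq:trunc} for all rows.
\end{proof}

As $\epsilon\to0$, the integral in the lemma increases to $\norm g_1$.

\section{Inversion in the Schur Algebra}\label{sec:schur}

The weights $\theta$ must be large on average over each column and
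small in each row. For a general matrix such weights come from counting
dimensions.

\begin{lem}\label{lem:rank}
If $\delta(A)=1$ and $F\subseteq X$ is finite, then
\[
  \sum_k\min\Big(1,\sum_{l\in F}\abs{A(k,l)}^2\Big)\ge\#F .
\]
\end{lem}

\begin{proof}
Let $R$ be the finite set of rows for which the inner sum exceeds $1$.
The vectors $u\in\ell^2(F)$ such that $Au$ vanishes on $R$ form a space
of dimension at least $\#F-\#R$. If $(u_i)$ is an orthonormal basis of
this space, then Bessel's inequality gives
\[
  \sum_{k\notin R}\sum_{l\in F}\abs{A(k,l)}^2\ge\sum_i\norm{Au_i}_2^2
  \ge\#F-\#R .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:linear}
Let $a(I)=1.92$, $0\le p_j\le a_j^2$, and $p(I)=1$. Then the pair
$(a,\,0.62\,p)$ is admissible for $\rho=0.34$.
\end{lem}

\begin{proof}
Let $J\ne\emptyset$, $i\notin J$, and $x=\sqrt{p_i}$, with $x=0$ for
$i=0$. Then $\chi_i\le0.28x$. The number $M=a(J)$ satisfies
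$M\le1.92-x$ and $p(J)\le\min(M^2,1-x^2)$. We have to show that
\begin{equation}\label{eq:lin}
  0.34\,M+0.62\,\frac{\min(M^2,1-x^2)}M+0.28\,x\le1 .
\end{equation}
If $M^2\le1-x^2$, the left-hand side is at most
$0.96\sqrt{1-x^2}+0.28x\le1$. For larger $M$ it is a convex function of
$M$, so only $M=1.92-x$ remains to be checked. There \eqref{eq:lin} is
equivalent to
\[
  0.56\,x^2-0.232\,x+0.046624\ge0,
\]
and this polynomial has negative discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schur}]
We may assume that $\delta(A)=1$ and $s=\norm A_\mS<1.92$. Let $g$ be a
column of $A\inv$, so that $g\in\ell^2$ and $\norm{Ag}_1=1$. Fix
$\epsilon>0$.

For the row $k$ let $a^k_l=\abs{A(k,l)}$, and choose $a^k_*>0$ so that
the total mass is $S=1.92$. Enumerate the support of the row as
$l_1,l_2,\dots$, beginning with its elements in the finite set
$F_\epsilon$, in decreasing order of $\abs g$. Define $p^k_*=0$ and
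\[
  p^k(\{l_1,\dots,l_j\})=\min\Big(1,\sum_{i\le j}\abs{A(k,l_i)}^2\Big).
\]
Then $0\le p^k_l\le(a^k_l)^2$. The total mass of $p^k$ is $1$, because
the row has $\ell^2$-norm at least one. By Lemma~\ref{lem:rank} we have
$\sum_kp^k(F_t)\ge n(t)$ for $t\ge\epsilon$.

Put $\theta^k=0.62\,p^k$ and $\rho=0.34$. Then $\rho+0.62=S/2$. By
Lemma~\ref{lem:linear} and Proposition~\ref{prop:row}, the hypotheses
of Lemma~\ref{lem:sum} hold with $\vartheta=0.62$. Letting
$\epsilon\to0$, we obtain $(1.92-s)\norm g_1\le1$. The rows of $A\inv$
are estimated by applying this to $A^*$.

The last assertion of the theorem is proved in
Example~\ref{ex:toeplitz}.
\end{proof}

Once $A\inv$ is known to lie in $\mS$, off-diagonal decay follows from
the quotient rule, as in~\cite[Section 3.1]{GK10}. For a pseudometric
$d$ on $X$, let $\abs A_d$ be the Schur norm of the matrix with entries
$A(k,l)\,d(k,l)$.

\begin{cor}\label{cor:decay}
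Let $A$ satisfy the hypothesis of Theorem~\ref{thm:group} or of
Theorem~\ref{thm:schur}, and let $C$ be the resulting bound for
$\norm{A\inv}_\mS$. Then $\abs{A\inv}_d\le C^2\abs A_d$ for every
pseudometric $d$ on the index set.
\end{cor}

\begin{proof}
Fix $l$ and $R>0$, and let $D$ be the multiplication by
$\min(d(\cdot,l),R)$. Then $\norm{[D,A]}_\mS\le\abs A_d$ and
$[D,A\inv]=-A\inv[D,A]A\inv$. The $l$-th column of $[D,A\inv]$ has the
entries $\min(d(k,l),R)\,A\inv(k,l)$. Let $R\to\infty$, and treat the
rows by passing to $A^*$.
\end{proof}

The corollary applies, for instance, to the graph distance on a tree,
and to $d(k,l)=\log(1+\abs{k-l})$ on $\bbZ$. Neither case is covered by
the growth conditions in~\cite{GL06,Sun07}.

\section{Inversion of Convolution-Dominated Matrices}\label{sec:cd}

\subsection{The Choice of Weights}
A convolution-dominated matrix has one majorant $a$ for all rows and
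columns. We can therefore adapt $\theta$ to $a$, and this removes the
loss in Lemma~\ref{lem:linear}.

\begin{prop}\label{prop:weights}
Let $\rho=1/3$. Assume that $I$ has at least two elements, $a(I)\le2$,
and $\sum a_j^2\ge1$. Then there is a weight $\theta$ with
$\theta(I)=2/3$ such that every $z$ with $\abs{z_j}\le a_j$ and
$\sum\abs{z_j}^2\ge1$ is controlled by $(a,\theta)$.
\end{prop}

\begin{proof}
\emph{Step 1. Definition of $\theta$.} Let $\lambda=\norm a_2\ge1$ and
$x_j=a_j/\lambda\in(0,1)$. Then $\sum x_j^2=1$ and $x(I)\le2$. We use
the increasing convex function
\begin{equation}\label{eq:phi}
  \varphi(x)=\frac x{2(1-x)}\ge2x-\frac12\qquad(0\le x<1).
\end{equation}
If $x_j>3/4$ for some $j$, this index is unique. We then set
$\xi_j=1/x_j$ and $\xi_i=0$ for $i\ne j$. Otherwise we set
$\xi_j=\varphi(x_j)/\sum_ix_i\varphi(x_i)$, where the denominator is at
least $1$ by \eqref{eq:phi}. In both cases
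\begin{equation}\label{eq:xi}
  0\le\xi_j\le\varphi(x_j),\qquad \sum_jx_j\xi_j=1 .
\end{equation}
Define $\theta_j=x_j(x_j+\xi_j)/3$, so that $\theta(I)=2/3$. We also
put $x_0=\xi_0=0$.

\emph{Step 2. Two indices.} We claim that
\begin{equation}\label{eq:pair}
  \xi_i+\xi_j+2\max(x_i,x_j)\le3\qquad(i\ne j).
\end{equation}
Let $x=x_i\le y=x_j$. If $y\le3/5$, then $\xi_i,\xi_j\le3/4$ and
\eqref{eq:pair} is clear. If $y>3/4$, then the left-hand side is
$1/y+2y\le3$. If $3/5\le y\le3/4$, then \eqref{eq:xi} gives
\[
  \xi_i+\xi_j\le\frac1y+\xi_i\,\frac{y-x}y
  \le\frac1y+\frac{x(y-x)}{2y(1-x)} .
\]
It thus suffices to show that $x(y-x)/(1-x)\le2(2y-1)(1-y)$. The
left-hand side is affine in $y$ and the right-hand side is concave. At
$y=3/5$ and $y=3/4$ the inequality reads $x^2-0.76x+0.16\ge0$ and
$(x-1/2)^2\ge0$, respectively. Both hold for all $x$.

\emph{Step 3. An index and a set.} Fix $i\in I\cup\{0\}$ and write
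$x=x_i$ and $\xi=\xi_i$. For finite $J\subseteq I\setminus\{i\}$ put
\[
  Q_J(M)=M^2-(3-\xi)M+3\theta(J),\qquad q(J)=Q_J(x(J)).
\]
We claim that
\begin{equation}\label{eq:Q}
  Q_J(2-x)\le0\qquad\text{and}\qquad q(J)\le0 .
\end{equation}
Since $3\theta(J)\le2-x^2-x\xi$ and $\xi\le\varphi(x)$, we have for
$M\ge x$
\[
  Q_J(M)\le M^2-3M+2-x^2+\varphi(x)(M-x)=(M-2+x)(M-M_x),
\]
where $M_x=1+x-\varphi(x)$. This proves the first inequality in
\eqref{eq:Q}. Because $x(J)\le2-x$, it also proves the second if
$x(J)\ge\max(x,M_x)$. For the remaining cases we write
\begin{equation}\label{eq:q}
  q(J)=\sum_{j\in J}x_j\big(x(J)+x_j+\xi+\xi_j-3\big).
\end{equation}
If $x(J)\le x$, then no term of this sum is positive, by
\eqref{eq:pair}.

Let $x(J)<M_x$. If $j\in J$ and $x_j\le1/2$, then $\xi_j\le1/2$, and
\eqref{eq:phi} gives
\[
  q(J)-q(J\setminus\{j\})=x_j\big(2x(J)+\xi+\xi_j-3\big)
  \le x_j\big(2x-\varphi(x)-\tfrac12\big)\le0 .
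\]
Removing such indices one at a time, we may assume that $x_j>1/2$ for
all $j\in J$. If $\#J\le1$, then $q(J)\le0$ by \eqref{eq:pair}. If
$\#J\ge2$, then $1<x(J)<M_x$, which forces $x<1/2$ and $\xi\le1/2$.
Moreover,
\[
  M_x=\frac52-(1-x)-\frac1{2(1-x)}\le\frac52-\sqrt2<1.1 .
\]
Hence $x_j<0.6$ and $\xi_j\le0.75$ for $j\in J$. Each bracket in
\eqref{eq:q} is then at most $1.1+0.6+0.5+0.75-3<0$. This proves
\eqref{eq:Q}.

\emph{Step 4. Admissible weights for a given row.} Let $z$ be as in the
statement, and put
\[
  b_j=\abs{z_j},\qquad x_j'=\min(x_j,b_j),\qquad
  \theta_j'=x_j'(x_j'+\xi_j)/3 .
\]
We show that $(b,\theta')$ is admissible on the set $\{j:b_j>0\}$.
Since $\theta_i'/b_i-b_i/3\le\xi_i/3$, it is enough to prove, in the
notation of Step~3, that
\begin{equation}\label{eq:Qprime}
  M^2-(3-\xi)M+3\theta'(J)\le0\qquad\text{for } M=b(J).
\end{equation}
We have $x'(J)\le b(J)\le2-x$, so by convexity it suffices to consider
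the two endpoints. For $M=2-x$ we use \eqref{eq:Q} and
$\theta'\le\theta$. For $M=x'(J)$ the left-hand side of
\eqref{eq:Qprime} is a convex function of $(x_j')_{j\in J}$ on the box
$\prod_{j\in J}[0,x_j]$. Its values at the vertices are the numbers
$q(J')\le0$ with $J'\subseteq J$.

\emph{Step 5. Comparison.} By Proposition~\ref{prop:row}, $z$ is
controlled by $(b,\theta')$. It is therefore controlled by
$(a,\theta)$, provided that
\begin{equation}\label{eq:compare}
  \theta_j-\theta_j'\le\tfrac12(a_j-b_j)\qquad\text{for all } j .
\end{equation}
We drop the index $j$. For $b\ge x$ there is nothing to prove. For
$b<x$, inequality \eqref{eq:compare} reads
\[
  (x-b)(x+b+\xi)\le\tfrac32(\lambda x-b).
\]
If $x\le1/2$, this holds because $x+b+\xi\le3/2$ and $\lambda\ge1$.

Let $x>1/2$ and $c=(1-x^2)^{-1/2}$. Note that $c\ge2x$. The assumption
$\norm z_2\ge1$ implies $b^2\ge1-\lambda^2(1-x^2)$, whence
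\[
  \lambda-1\ge c\sqrt{1-b^2}-1\ge\frac{c^2(x^2-b^2)}{c+1}
  =(c-1)\,\frac{x^2-b^2}{x^2} .
\]
So it suffices to show that
$x+b+\xi\le\frac32\big(1+(c-1)(x+b)/x\big)$. Both sides are affine in
$b\in[0,x]$. At the endpoints the inequality follows from $c\ge2x$ and
\[
  \xi\le2x,\qquad \xi\le4x-\tfrac32 .
\]
These two bounds are true for $1/2\le x\le3/4$, where
$\varphi(x)\le4x-3/2\le2x$ by the convexity of $\varphi$. They are true
for $x>3/4$, where $\xi<4/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Assume that $\delta(A)=1$ and $s=\norm A_\mC<2$. Let
$a_j=\sup_l\abs{A(jl,l)}$ and $I=\{j\in G:a_j>0\}$. Every row of $A$ is
dominated by a rearrangement of $a$, so $\sum a_j^2\ge1$ and $s\ge1$.
If $I$ has only one element, then
$\norm{A\inv}_\mS=1\le1/(2-s)$.

Otherwise choose $\theta$ by Proposition~\ref{prop:weights}, and put
\[
  a^k_l=a_{kl\inv},\qquad \theta^k_l=\theta_{kl\inv} .
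\]
Let $g$ be a column of $A\inv$. Each $z^k$ is dominated by $a^k$ and
has $\ell^2$-norm at least one. Both properties persist when entries
$z^k_l$ are replaced by numbers of modulus $a^k_l$. Hence
Proposition~\ref{prop:trunc} applies with $\rho=1/3$ and $S=s$. Since
$\sum_ka^k_l=s$ and $\sum_k\theta^k_l=2/3$, Lemma~\ref{lem:sum} yields
$(2-s)\norm g_1\le1$. The same argument for $A^*$ completes the proof
of \eqref{eq:main}. Thus $A$ is invertible in $\mS$, and so on every
$\ell^p(G)$. For the sharpness see Example~\ref{ex:toeplitz}.
\end{proof}

\subsection{Norm Control over $\bbZ^d$}
Let $\hat A(k)$ denote the $k$-th side diagonal of a matrix over
$\bbZ^d$. Then $\norm A_\mC=\sum_k\norm{\hat A(k)}_\op$ and
$\norm{\hat A(k)}_\op\le\norm A_\op$. For $t\in\bbT^d$, the matrix
$A_t=\sum_ke^{2\pi ik\cdot t}\hat A(k)$ is unitarily equivalent to $A$.

The next proof separates the large side diagonals from the small ones,
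in the spirit of the profile decomposition of~\cite{Ohr26}. It then
compares the two norms by counting side diagonals, a device that is
familiar from the work of Baskakov~\cite{Bas90}.

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Put $\eta=(2\delta-1)/12$, $\delta_0=\delta-3\eta>1/2$, and
$n=\lceil2\pi/\eta\rceil$. Enumerate $\bbZ^d$, or the set of nonzero
side diagonals if it is infinite, so that the norms of the matrices
$D_j=\hat A(k_j)$ are nonincreasing. Then $\norm{D_j}_\op\le1/j$. Let
$K_0=1$ and $K_{i+1}=\lceil n^{K_i}\eta^{-2}\rceil$. For some
$i\le1/\eta$, the numbers $K=K_i$ and $L=K_{i+1}$ satisfy
$\sum_{K<j\le L}\norm{D_j}_\op\le\eta$. In particular, $K$ is bounded
in terms of $\delta$. Set
\[
  B=\sum_{j\le K}D_j,\qquad R=A-B,\qquad N=\sum_{j>L}D_j .
\]

We first show that $\delta(B)\ge\delta_0$. By the pigeonhole principle,
the set $U$ of all $t\in\bbT^d$ with
$\abs{e^{2\pi ik_j\cdot t}-1}\le\eta$ for $j\le K$ has measure at least
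$n^{-K}$. For a unit vector $u\in\ell^2$, Parseval's identity gives
\[
  \int_{\bbT^d}\norm{N_tu}_2^2\,dt=\sum_{j>L}\norm{D_ju}_2^2
  \le\frac1L\le\eta^2n^{-K}.
\]
Hence $\norm{N_tu}_2\le\eta$ for some $t\in U$. For this $t$,
\[
  \delta\le\norm{A_tu}_2\le\norm{B_tu}_2+2\eta\le\norm{Bu}_2+3\eta .
\]
The same holds for $B^*$, so $B$ is invertible and
$\delta(B)\ge\delta_0$. It follows that $\norm B_\mC\ge\delta_0$ and
$\norm R_\mC\le1-\delta_0$.

Choose $m=m(\delta)$ so that
$q=(1-\delta_0^2)^m+(1-\delta_0)/\delta_0<1$, and put
\[
  E=(\mathrm{Id}-B^*B)^m,\qquad
  Q=\sum_{i<m}(\mathrm{Id}-B^*B)^iB^*=(\mathrm{Id}-E)B\inv .
\]
Then $QA=\mathrm{Id}-(E-QR)$, and
\[
  \norm E_\op\le(1-\delta_0^2)^m,\qquad \norm Q_\op\le1/\delta_0,\qquad
  \norm Q_\mC\le2^m .
\]
The matrices $E$ and $Q$ are supported on the side diagonals
$\sum_{j\le K}c_jk_j$ with $\abs{c_j}\le m$. Expand $(E-QR)^\nu$ into
words in the letters $E$ and $QD_j$, $j>K$. Since $\bbZ^d$ is
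commutative, each word has at most $(2m\nu+1)^K$ nonzero side
diagonals. The operator norms of all words add up to at most $q^\nu$.
Consequently
\[
  \norm{A\inv}_\mC\le\sum_{\nu\ge0}\norm{(E-QR)^\nu}_\mC\norm Q_\mC
  \le2^m\sum_{\nu\ge0}(2m\nu+1)^Kq^\nu ,
\]
which is bounded in terms of $\delta$. The negative statement is due to
Nikolski~\cite{Nik99} and is contained in the next example.
\end{proof}

\section{The Threshold Two}\label{sec:sharp}

\subsection{Toeplitz Matrices}
Examples of the following type are known from~\cite{Nik99}. We include
a short construction for completeness.

\begin{ex}\label{ex:toeplitz}
We write $\norm\cdot_1$ for the $\ell^1$-norm of the coefficients of a
power series. Fix $n\ge1$ and $\epsilon>0$. The polynomial
$p(z)=(1+z-z^{n+1})/3$ has maximum modulus less than $1$ on the unit
circle. For $k\le n$ there is no cancellation in $p^k$, so
$\norm{p^k}_1=1$. Let $L>n(n+1)$ and
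$\phi(z)=\prod_{i<r}p(z^{L^i})$. Then $\norm{\phi^k}_1=1$ for $k\le n$,
and $\abs\phi\le\epsilon$ on the circle if $r$ is large. Put
$\psi=z^K\phi$ with $K>n\deg\phi$. For $k\le n$, the power $\psi^k$
shares no monomial with any other power of $\psi$.

Given $0<\delta<1$, let $b=(1-\delta)/(1+\epsilon)$ and
$f=1-b-b\psi$. Then $\norm f_1=1$ and $\abs f\ge\delta$ on the closed
unit disk, and
\[
  \norm{1/f}_1\ge\sum_{k=0}^n\frac{b^k}{(1-b)^{k+1}} .
\]
As $\epsilon\to0$ and then $n\to\infty$, the right-hand side tends to
$1/(2\delta-1)$ for $\delta>1/2$, and to infinity for $\delta\le1/2$.

The Toeplitz matrices over $\bbZ$ with these symbols show that
\eqref{eq:main} is best possible, and that Theorem~\ref{thm:control}
fails for $\delta\le1/2$. A direct sum of such matrices with
$\delta=1/2$ satisfies $\norm A_\mS=1$, $\delta(A)\ge1/2$, and
$\norm{A\inv}_\mS=\infty$.
\end{ex}

\subsection{Groups with an ICC Quotient}\label{sec:icc}
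Let $\Gamma$ be a nontrivial ICC quotient of $G$, and let
$\pi\colon\ell^1(G)\to\ell^1(\Gamma)$ be the induced contractive
homomorphism. We follow the scheme of Omland~\cite{Oml26}, who enlarges
the norm of an inverse by successive small perturbations. To reach the
exact constant, we take small steps and replace his perturbations by
Rudin--Shapiro polynomials~\cite{Rud59}, which are almost invisible on
$\ell^2$.

\begin{lem}\label{lem:RS}
For $R\in\ell^1(\Gamma)$ and $\tau,\eta>0$ there is a
$\nu\in\ell^1(G)$ with $\norm\nu_1\le1$,
$\norm{\lambda(\nu)}_\op\le\eta$, and
\[
  \norm{R+\tau R*\pi(\nu)*R}_1\ge\norm R_1+\tau\norm R_1^2-\eta .
\]
\end{lem}

\begin{proof}
Both sides are continuous in $R$, uniformly for $\norm\nu_1\le1$. It is
therefore enough to obtain the inequality without the error term when
$R$ is supported in a finite symmetric set $K\ni e$.

We construct sets $T_j\subseteq\Gamma$ with $2^j$ elements, such that
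the products $utv$ with $(u,t,v)\in K\times T_j\times K$ are pairwise
different and lie outside $K$. Let $T_0=\{z_0\}$, with $z_0$ from
Proposition~\ref{prop:omland}(i). Given $T_j$, apply the same
proposition to a finite symmetric set that contains $K\cup KT_jK$, and
call the resulting element $z_{j+1}$. Then
$T_{j+1}=T_j\cup z_{j+1}T_j$ has the required property.

Lift each $z_j$ to $G$, and let $e_j\in\ell^1(G)$ be the point mass at
the lift. Define $P_0=Q_0=e_0$ and
\[
  P_{j+1}=P_j+e_{j+1}*Q_j,\qquad Q_{j+1}=P_j-e_{j+1}*Q_j .
\]
By the parallelogram law,
$\norm{P_j*u}_2^2+\norm{Q_j*u}_2^2=2^{j+1}\norm u_2^2$. So
$\nu=2^{-j}P_j$ satisfies $\norm\nu_1\le1$, and
$\norm{\lambda(\nu)}_\op\le\eta$ for large $j$. The function $\pi(\nu)$
has modulus $2^{-j}$ on $T_j$ and vanishes elsewhere. Hence
$R*\pi(\nu)*R$ has norm $\norm R_1^2$ and vanishes on $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
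If $\lambda(f)$ is invertible on $\ell^2(G)$, its inverse commutes with
right translations and is the convolution by one of its columns.
Theorem~\ref{thm:group} therefore gives $\kappa(G)\ge2$ for every
group. If $G$ has no nontrivial ICC quotient, then $\kappa(G)=\infty$
by Proposition~\ref{prop:omland}(ii) and the remark following it.

Now let $\Gamma$ be a nontrivial ICC quotient, and fix
$0<\gamma<1/4$. Let $f_0$ be the identity of $\ell^1(G)$. Suppose that
$f_n$ has been constructed and that $\pi(f_n)$ has an inverse $R_n$, of
norm $C_n\ge1$. Apply Lemma~\ref{lem:RS} to $R_n$, with
$\tau_n=\gamma/C_n$ and $\eta=\gamma^2/2$, and put
$f_{n+1}=f_n-\tau_n\nu_n$. Then $\pi(f_{n+1})$ has the inverse
\[
  R_{n+1}=\sum_{k\ge0}\big(\tau_nR_n*\pi(\nu_n)\big)^k*R_n .
\]
We estimate the first two terms by the lemma and the others by the
triangle inequality. This gives
\[
  C_{n+1}\ge C_n(1+\gamma)-\frac{\gamma^2}2-\frac{C_n\gamma^2}{1-\gamma}
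  \ge C_n(1+\gamma-2\gamma^2).
\]
Thus $C_n\to\infty$ and $\sum_n\tau_n\le\tau:=\gamma+1/(1-2\gamma)$.

The sequence $f_n$ converges to some $f\in\ell^1(G)$ with
\[
  \norm f_1\le1+\tau,\qquad
  \norm{\lambda(f)-\mathrm{Id}}_\op\le\tau\gamma^2/2 .
\]
Since inversion is continuous and $C_n\to\infty$, the element $\pi(f)$
is not invertible in $\ell^1(\Gamma)$. Hence $f$ is not invertible in
$\ell^1(G)$, and
\[
  \kappa(G)\le\frac{1+\tau}{1-\tau\gamma^2/2} .
\]
The right-hand side tends to $2$ as $\gamma\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bas90}
A.~G. Baskakov.
\newblock Wiener's theorem and asymptotic estimates for elements of
inverse matrices.
\newblock {\em Funktsional. Anal. i Prilozhen.}, 24(3):64--65, 1990.

\bibitem{Dob12}
E.~Dobrowolski.
\newblock On a question of Schinzel about the length and Mahler's
measure of polynomials that have a zero on the unit circle.
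\newblock {\em Acta Arith.}, 155:453--463, 2012.

\bibitem{FSS19}
Q.~Fang, C.~E. Shin, and Q.~Sun.
\newblock Polynomial control on weighted stability bounds and inversion
norms of localized matrices on simple graphs.
\newblock arXiv:1909.08409, 2019.

\bibitem{FHTV}
J.~Frisch, Y.~Hartman, O.~Tamuz, and P.~Vahidi Ferdowsi.
\newblock Choquet--Deny groups and the infinite conjugacy class
property.
\newblock {\em Ann. of Math. (2)}, 190(1):307--320, 2019.

\bibitem{GK10}
K.~Gr\"ochenig and A.~Klotz.
\newblock Noncommutative approximation: inverse-closed subalgebras and
off-diagonal decay of matrices.
\newblock {\em Constr. Approx.}, 32:429--466, 2010. arXiv:0904.0386.

\bibitem{GK14}
K.~Gr\"ochenig and A.~Klotz.
\newblock Norm-controlled inversion in smooth Banach algebras, II.
\newblock arXiv:1211.2974, 2012.

\bibitem{GL06}
K.~Gr\"ochenig and M.~Leinert.
\newblock Symmetry and inverse-closedness of matrix algebras and
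functional calculus for infinite matrices.
\newblock {\em Trans. Amer. Math. Soc.}, 358(6):2695--2711, 2006.

\bibitem{Hul72}
A.~Hulanicki.
\newblock On the spectrum of convolution operators on groups with
polynomial growth.
\newblock {\em Invent. Math.}, 17:135--142, 1972.

\bibitem{Nik99}
N.~Nikolski.
\newblock In search of the invisible spectrum.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 49(6):1925--1998, 1999.

\bibitem{Ohr26}
P.~Ohrysko.
\newblock Norm-controlled inversion in measure algebras.
\newblock arXiv:2609.27714, 2026.

\bibitem{OW20}
P.~Ohrysko and M.~Wasilewski.
\newblock Inversion problem in measure and Fourier--Stieltjes algebras.
\newblock {\em J. Funct. Anal.}, 278(5):108399, 2020.

\bibitem{Oml26}
T.~Omland.
\newblock Discrete hermitian groups are FC-hypercentral.
\newblock arXiv:2610.40226, 2026.

\bibitem{Rud59}
W.~Rudin.
\newblock Some theorems on Fourier coefficients.
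\newblock {\em Proc. Amer. Math. Soc.}, 10:855--859, 1959.

\bibitem{SS18}
E.~Samei and V.~Shepelska.
\newblock Norm-controlled inversion in weighted convolution algebras.
\newblock arXiv:1809.04097, 2018.

\bibitem{Sch78}
A.~Schinzel.
\newblock An inequality for determinants with real entries.
\newblock {\em Colloq. Math.}, 38:319--321, 1978.

\bibitem{Sun07}
Q.~Sun.
\newblock Wiener's lemma for infinite matrices.
\newblock {\em Trans. Amer. Math. Soc.}, 359(7):3099--3123, 2007.

\bibitem{Tes11}
R.~Tessera.
\newblock The inclusion of the Schur algebra in $B(\ell^2)$ is not
inverse-closed.
\newblock {\em Monatsh. Math.}, 164:115--118, 2011.

\end{thebibliography}
\end{document}
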